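# A short proof of the algebraic rate of convergence for collisionless transport with diffuse boundary operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lods and Mokhtar-Kharroubi proved that free transport in a bounded domain with a general diffuse boundary operator converges to equilibrium at rate $t^{-k/2}$, for data with $k+1$ inverse velocity moments. We give a short elementary proof that uses no Tauberian theorem, no spectral perturbation theory and no boundary values of the resolvent. Under the same hypotheses it gives the rate $t^{-k-1}$, and this exponent is optimal.

## 1. Introduction

### Setting and result

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded open $C^1$ set with diameter $D$, outer normal $n$ and surface measure $\pi$. Let $m$ be an orthogonally invariant, $\sigma$-finite Borel measure with support $V\ni0$ and $m(\{0\})=0$. Put
$$\Gamma_\pm=\{(x,v)\in\partial\Omega\times V:\ \pm v\cdot n(x)>0\},\qquad d\mu=|v\cdot n(x)|\,\pi(dx)\,m(dv).$$
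Let $X=L^1(\Omega\times V,dx\,dm)$ and $L^1_\pm=L^1(\Gamma_\pm,\mu)$. The spaces $X_k$ and $Y_k^-$ are obtained from $X$ and $L^1_-$ by inserting the weight $\max(1,|v|^{-k})$. For $(x,v)\in\Gamma_+$ and $\operatorname{Re}\lambda\ge0$, set
$$\tau(x,v)=\inf\{s>0:x-sv\notin\Omega\},\qquad (M_\lambda u)(x,v)=e^{-\lambda\tau(x,v)}u(x-\tau(x,v)v,v).$$

The boundary operator $H:L^1_+\to L^1_-$ is positive and preserves integrals. Throughout we make the assumptions of [LM1].

- **(H1)** $H$ is bounded from $L^1_+$ to $Y_1^-$. Let $N_H$ be the supremum of the integers $k$ for which it is bounded into $Y_{k+1}^-$.
- **(H2)** $HM_0H$ is weakly compact.
- **(H3)** $M_0H$ is irreducible.
- **(H4)** For some $\ell$, $\|(M_{i\eta}H)^\ell\|\to0$ as $|\eta|\to\infty$.

In [LM1], (H4) is also assumed on every line $\operatorname{Re}\lambda=\varepsilon>0$. We do not need this.

Let $T=-v\cdot\nabla_x$. Its domain $\mathcal D(T)$ consists of the $f\in X$ with $v\cdot\nabla_xf\in X$, $f|_{\Gamma_\pm}\in L^1_\pm$ and $f|_{\Gamma_-}=H(f|_{\Gamma_+})$. As in [LM1], we take from [LMR] the existence of the objects in the statement: $T$ generates a positive, integral-preserving $C_0$-semigroup $U(t)$ on $X$, with a unique invariant probability density $\Psi$, and $\Psi>0$ a.e. Write $\varrho_f=\int f$.

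**Theorem 1.** *Let $k$ be an integer with $0\le k<N_H$. There is a constant $C$ such that, for all $f\in\mathcal D(T)\cap X_{k+1}$ and $t\ge0$,*
$$\|U(t)f-\varrho_f\Psi\|_X\le \frac{C}{(1+t)^{k+1}}\big(\|f\|_{X_{k+1}}+\|Tf\|_X\big).$$

The main theorem of [LM1] (Theorem 1.9 there) is the bound $C_{k,f}\,t^{-k/2}$, $t>0$, under the same hypotheses. It follows at once, together with its two special cases.

### Previous results

For general $H$, I know of two proofs of an algebraic rate.

- The proof in [LM1] constructs the boundary values of $(\lambda-T)^{-1}f$ on the imaginary axis and shows that they are $C^k$. This requires perturbation theory for the leading eigenvalue and eigenprojection of $M_\lambda H$, and an induction over powers of the resolvent. It then applies the quantified Ingham theorem of Chill and Seifert [CS].
- The sequel [LM2] has the best general rate known to me: $o(t^{-N_H})$ for $f\in X_{N_H+1}$, when $N_H<\infty$. It needs no domain condition, but strengthens (H4) to integrability in $\eta$ of the norm of some power. It retains the analysis of boundary values and adds a collision expansion and a Laplace inversion.

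More is known for Maxwell-type walls. Aoki and Golse [AG] and Kuo, Liu and Tsai [KLT] treat symmetric domains, the latter with rate $t^{-d}$. Bernou [Be], Bernou and Fournier [BF], and Jin and Kim [JK] reach $t^{-d}$ up to logarithms without symmetry. Their Harris and coupling arguments use pointwise lower bounds on the kernel, which are not assumed here.

### What is new

We estimate $e(t)=\|U(t)f-\varrho_f\Psi\|$ directly. Put $p=k+1$. There are three ingredients.

1. A union bound controls the mass of particles that are a long time away from the wall.
2. Up to $O(t^{-p})$, the solution equals its time average over a window of any fixed length. This follows from (H4) and the inequality $1-\cos jx\le j^2(1-\cos x)$.
3. A long time average is almost annihilated by $T$. A weak Poincaré inequality then makes it close to equilibrium.

Together they give $e(t)\le2^{-p-1}e(t/2)+Ct^{-p}$, which proves the theorem. Nothing is differentiated in the frequency, and there is no induction on $k$. This argument, and the optimal exponent under (H1)–(H4), are the contributions of this paper.

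Several tools are borrowed. The collision expansion is due to Arlotti [Ar] and is used in [LM2]. Measuring slowness by the time to the wall follows [Be, JK]. The scalar inequality in Lemma 3 is classical for characteristic functions (see [HP]), and Lemma 5 is an $L^1$ analogue of the weak Poincaré inequalities of [RW]. All are proved below in the form needed.

Besides the setting, we quote only the standard change of variables along characteristics, Fourier inversion, uniqueness of Laplace transforms, and the Dunford–Pettis theorem that a product of two weakly compact operators on $L^1$ is compact [DS, §VI.8]. The whole proof is in Sections 2 and 3.

## 2. Flight coordinates

The map $(s,(x,v))\mapsto(x-sv,v)$ identifies
$$\Delta=\{(s,z):z\in\Gamma_+,\ 0<s<\tau(z)\}$$
with $\Omega\times V$ up to null sets, and carries $ds\,d\mu$ to $dx\,dm$. Also, $M_0$ is a positive isometry. See [ABL] for both facts. Thus $X=L^1(\Delta)$, the coordinate $s$ is the time left before hitting the wall, and $0<s<\tau\le D/|v|$.

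Put $E=L^1_+$, $K=M_0H$ and $K_\lambda=M_\lambda H=e^{-\lambda\tau}K$. We write $\|\cdot\|$ for all unweighted $L^1$ norms and the corresponding operator norms. The operator $K$ is positive, integral-preserving and irreducible. Moreover, $K^2$ is weakly compact by (H2), and $\|\tau K\|<\infty$ by (H1).

Every $h\in\mathcal D(T)$ is absolutely continuous in $s$ for a.e. $z$, and
$$Th=\partial_sh,\qquad h(0,\cdot)\in E,\qquad h(\tau(z),z)=\big(Kh(0,\cdot)\big)(z).\tag{1}$$

The rate is determined by two tails:
$$\|f\|_{>r}=\|\mathbf 1_{\{s>r\}}f\|,\qquad \theta(r)=\|\mathbf 1_{\{\tau>r\}}K\|\le1 .$$

**Theorem 2.** *Let $p>0$ be real, and suppose that*
$$\theta(r)\le C(1+r)^{-p-1}\qquad(r\ge0).\tag{2}$$
*Then, for $f\in\mathcal D(T)$ and $t\ge0$,*
$$\|U(t)f-\varrho_f\Psi\|\le C(1+t)^{-p}[f],\qquad\text{where}\quad [f]=\|Tf\|+\sup_{r\ge0}\,(1+r)^p\|f\|_{>r}.$$

Theorem 1 is the case $p=k+1$. Indeed, each of $s>r$ and $\tau>r$ forces $|v|<D/r$, and $M_0$ does not change $v$. Hence
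$$\|f\|_{>r}\le(D/r)^{k+1}\|f\|_{X_{k+1}},\qquad \theta(r)\le(D/r)^{k+2}\|H\|_{L^1_+\to Y^-_{k+2}},$$
and the last norm is finite because $k<N_H$.

## 3. Proof of Theorem 2

Constants $C$ depend only on $\Omega,m,H,p$. Subscripts indicate any further dependence. We write $\hat q(\lambda)=\int e^{-\lambda t}q(t)\,dt$. A *density* is a nonnegative function of integral one.

### 3.1 Counting collisions

For $q\in L^1(\mathbb R\times\Gamma_+)=L^1(\mathbb R;E)$, define
$$(\mathcal Kq)(t,z)=(Kq)(t-\tau(z),z),$$
where $K$ acts in the variable $z$. This operator is positive and preserves integrals. If $q$ vanishes for $t<0$, so does $\mathcal Kq$, and $\widehat{\mathcal Kq}(\lambda)=K_\lambda\hat q(\lambda)$ for $\operatorname{Re}\lambda\ge0$.

Extend $f\in X$ by zero from $\Delta$ to $\mathbb R\times\Gamma_+$, and put
$$u_n=\mathcal K^nf,\qquad f_n(t)(s,z)=u_n(t+s,z)\qquad(t\ge0,\ (s,z)\in\Delta).$$
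Each $f_n:[0,\infty)\to X$ is continuous. It describes the particles that have been reflected exactly $n$ times. We set $f_n(t)=0$ for $t<0$.

For $R,t\ge0$ we have $\|f_0(t)\|_{>R}=\|f\|_{>R+t}$. For $n\ge1$ we have $f_n(t)(s,z)=(Ku_{n-1})(t+s-\tau(z),z)$, so the substitution $r=t+s-\tau(z)$ gives
$$\|f_n(t)\|_{>R}=\int_0^t\|\mathbf 1_{\{\tau>R+t-r\}}Ku_{n-1}(r)\|\,dr\le\theta(R)\int_0^t\|u_{n-1}(r)\|\,dr.\tag{3}$$
The same substitution gives $\int\|f_n(t)\|\,dt\le\|\tau K\|\,\|f\|$ and
$$\hat f_n(\lambda)=e^{-\lambda(\tau-s)}KK_\lambda^{n-1}\hat u_0(\lambda)\qquad(n\ge1,\ \operatorname{Re}\lambda\ge0).\tag{4}$$

**Lemma 1.** *For $f\in X$ and $t\ge0$,*
$$\sum_{n\ge0}\int_0^t\|u_n(r)\|\,dr\le Ce^t\|f\|\qquad\text{and}\qquad U(t)f=\sum_{n\ge0}f_n(t).$$

*Proof.* Let $\lambda>0$. The weak closure of $\{K^2w:w\text{ a density}\}$ is a weakly compact set of densities. On it, the functional $w\mapsto\int e^{-\lambda\tau}w$ attains a maximum, which is less than $1$ because $\tau>0$. Since $|K_\lambda^2w|\le e^{-\lambda\tau}K^2|w|$, we get $\|K_\lambda^2\|<1$.

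The first claim now follows from $\int_0^t\|u_n\|\le e^t\|K_1^n\|\,\|f\|$. By (3), the series $\sum f_n(t)$ then converges locally uniformly, and its Laplace transform can be taken termwise for $\lambda>1$.

Let $h=(\lambda-T)^{-1}f$ and $w=h(0,\cdot)$. Solving $\lambda h-\partial_sh=f$ with the boundary condition in (1) gives
$$h(s,\cdot)=\int_s^\tau e^{-\lambda(r-s)}f(r,\cdot)\,dr+e^{-\lambda(\tau-s)}Kw.$$
The first term is $\hat f_0(\lambda)$. At $s=0$ the identity reads $w=\hat u_0(\lambda)+K_\lambda w$, so $w=\sum_nK_\lambda^n\hat u_0(\lambda)$. By (4), $h=\sum_n\hat f_n(\lambda)$. Uniqueness of Laplace transforms gives the second claim. ∎

**Lemma 2 (slow particles).** *For $f\in X$, $t\ge0$, integers $N\ge1$ and real $R\ge1$,*
$$\sum_{n\le N}\|f_n(t)\|\le\min\Big\{\|f\|,\ \ \|f\|_{>t/2}+N\,\theta\big(\tfrac t{2N}\big)\|f\|\Big\},\tag{5}$$
$$\|U(t)f\|_{>R}\le\|f\|_{>R+t}+CR^{-p}\|f\|.\tag{6}$$

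*Proof.* For (5), positivity lets us assume $f\ge0$. Put $a_n(t)=\int_t^\infty\|u_n(r)\|\,dr$ and $a_{-1}=0$. Then
$$\|f_n(t)\|=\int_{\Gamma_+}\int_t^{t+\tau}u_n\,dr\,d\mu=a_n(t)-a_{n-1}(t).$$
So the sum in (5) equals $a_N(t)$, which is at most $\|f\|$. If $\sigma+\tau>t+r$, then $\sigma>t$ or $\tau>r$. Therefore
$$a_{n+1}(t+r)=\iint\mathbf 1_{\{\sigma+\tau>t+r\}}Ku_n(\sigma)\,d\mu\,d\sigma\le a_n(t)+\theta(r)\|f\|.$$
Apply this $N$ times with step $r=t/(2N)$, starting from $a_0(t/2)=\|f\|_{>t/2}$. This proves (5).

For $t\le1$, Lemma 1 and (3) give
$$\|U(t)f\|_{>R}\le\|f\|_{>R+t}+C\theta(R)\|f\|.\tag{7}$$
Iterate this in unit time steps, using $\|U(t)\|\le1$. The errors add up to at most $C\sum_{j\ge0}\theta(R+j)\|f\|\le CR^{-p}\|f\|$. This proves (6). ∎

### 3.2 The solution is close to its time average

The next lemma transfers (H4) from large frequencies to all nonzero frequencies.

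**Lemma 3.** *For every $\delta>0$, $\ \sup_{|\eta|\ge\delta}\|K_{i\eta}^\ell\|<1$.*

*Proof.* Let $0\le q\in L^1(\mathbb R)$ and let $j\ge1$ be an integer. Choose $\beta$ with $|\hat q(i\eta)|=\int\cos(\eta t-\beta)\,q(t)\,dt$. Since $1-\cos jx\le j^2(1-\cos x)$,
$$\int q-|\hat q(ij\eta)|\le\int\big(1-\cos (j(\eta t-\beta))\big)q(t)\,dt\le j^2\Big(\int q-|\hat q(i\eta)|\Big).$$

Let $w\in E$ be a density and let $\alpha$ be the uniform density on $[0,a]$. Then $q=\mathcal K^\ell(\alpha\otimes w)$ is a density on $\mathbb R\times\Gamma_+$, with $\hat q(i\eta)=\hat\alpha(i\eta)K_{i\eta}^\ell w$. Apply the inequality above to $q(\cdot,z)$, integrate in $z$, and let $a\to0$. This gives
$$1-\|K_{ij\eta}^\ell w\|\le j^2\big(1-\|K_{i\eta}^\ell w\|\big).$$

By (H4), we can fix $j$ so that $\|K^\ell_{ij\eta}\|\le\frac12$ for all $|\eta|\ge\delta$. For these $\eta$ and every density $w$, we obtain $\|K_{i\eta}^\ell w\|\le1-1/(2j^2)$. Finally, the norm of an operator on $L^1$ is the supremum of the norms of the images of densities, as one sees by testing on simple functions. ∎

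Fix a Schwartz function $\chi$ with $\hat\chi(i\eta)=1$ for $|\eta|\le1$ and $\hat\chi(i\eta)=0$ for $|\eta|\ge2$. For a Schwartz function $\phi$, write $\phi_a(t)=a^{-1}\phi(t/a)$. If $G:\mathbb R\to X$ is bounded and measurable and $t>0$, splitting the convolution at $r=t/2$ gives
$$\|\phi_a*G(t)\|\le C_\phi\sup_{r\ge t/2}\|G(r)\|+C_\phi\,(a/t)^{p+1}\sup_r\|G(r)\|.\tag{8}$$

**Lemma 4.** *Let $f\in\mathcal D(T)$ with $[f]\le1$. Put $g(t)=U(t)f$ for $t\ge0$ and $g(t)=0$ for $t<0$. Then, for every $L\ge1$,*
$$\|g(t)-\chi_L*g(t)\|\le C_L\,t^{-p}\qquad(t\ge1).$$

*Proof.* Let $0<\varepsilon\le1$, $N\ge1$ and $\kappa=\chi_\varepsilon-\chi_L$. By Lemma 1 and (5),
$$g-\chi_L*g=(g-\chi_\varepsilon*g)+\kappa*\sum_{n\le N}f_n+\sum_{n>N}\kappa*f_n .$$
We estimate the three terms at a time $t\ge1$.

*First term.* Since $\|Tf\|\le1$ and $\|f\|\le1$, we have $\|g(t)-g(t-r)\|\le|r|$ for all real $r$. As $\int\chi=1$, this term has norm at most $C\varepsilon$.

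*Second term.* By (5) and (8), its norm is at most $C\|f\|_{>t/4}+CN\theta(\frac t{4N})+C_Lt^{-p-1}$.

*Third term.* The function $\hat\kappa(i\eta)$ is bounded by $C$ and vanishes unless $1/L\le|\eta|\le2/\varepsilon$. By (4) and Lemma 3, there is $\gamma=\gamma_L\in(0,1)$ with
$$\|\hat f_n(i\eta)\|\le\|\tau K\|\,\|K_{i\eta}^{n-1}\|\le C_L\gamma^n\qquad(|\eta|\ge1/L,\ n\ge1).$$
Fourier inversion gives $\|\kappa*f_n(t)\|\le C_L\gamma^n/\varepsilon$.

Altogether,
$$\|g(t)-\chi_L*g(t)\|\le C_L\Big(\|f\|_{>t/4}+\varepsilon+N\theta\big(\tfrac t{4N}\big)+t^{-p-1}+\gamma^N/\varepsilon\Big).\tag{9}$$
Take $\varepsilon=t^{-p-1}$ and $N=\lceil t^{1/(p+3)}\rceil$. By (2), $N\theta(\frac t{4N})\le CN^{p+2}t^{-p-1}$. So the first term in (9) is $O(t^{-p})$ and all the others are $o(t^{-p})$. ∎

### 3.3 A weak Poincaré inequality

Since $T\Psi=0$, (1) shows that $\Psi(s,z)=\varphi(z)$, where $0<\varphi=K\varphi\in E$.

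**Lemma 5.** *If $h\in\mathcal D(T)$, $\int h=0$ and $R\ge1$, then*
$$\|h\|\le C\big(R\|Th\|+\|h\|_{>R}\big).$$

*Proof.* We first show that
$$\|w\|\le C\|w-Kw\|\qquad\text{for } w\in E\text{ with }\textstyle\int w=0.\tag{10}$$
It suffices to treat real $w$. If (10) fails, there are unit vectors $w_j$ of integral zero with $w_j-Kw_j\to0$, and hence $w_j-K^4w_j\to0$. By Dunford–Pettis, $K^4$ is compact. So a subsequence converges to some $w=Kw$ of norm one and integral zero. Then $w^+\le Kw^+$, and equality holds because the integrals agree. By irreducibility, either $w^+=0$ or $w>0$ a.e. Both are impossible for a nonzero function of integral zero. This proves (10).

Now choose $c$ so that $h_1=h-c\Psi$ has a trace $w=h_1(0,\cdot)$ of integral zero. By (1), $Kw-w=\int_0^\tau Th\,ds$, so (10) gives $\|w\|\le C\|Th\|$. Since $|h_1|\le|w|+\int_0^\tau|Th|\,ds$, it follows that
$$\|\mathbf 1_{\{s\le R\}}h_1\|\le CR\|Th\|.$$
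Because $\int h=0$,
$$c\int_{s\le R}\Psi=-\int_{s>R}h-\int_{s\le R}h_1 .$$
Here $\int_{s\le R}\Psi\ge\int_{s\le1}\Psi>0$, so $|c|\le C(R\|Th\|+\|h\|_{>R})$. The lemma follows from $\|h\|\le\|\mathbf 1_{\{s\le R\}}h_1\|+|c|+\|h\|_{>R}$. ∎

### 3.4 Conclusion

By (2),
$$\|\Psi\|_{>r}=\int_r^\infty\|\mathbf 1_{\{\tau>s\}}K\varphi\|\,ds\le C(1+r)^{-p}.$$
Thus $[f-\varrho_f\Psi]\le C[f]$, and we may assume $\varrho_f=0$ and $[f]\le1$. Let $g$ be as in Lemma 4. The function $e(t)=\|g(t)\|$ is nonincreasing on $[0,\infty)$. Let $t,R,L\ge1$.

Apply (6) first on the time interval $[t/2,t]$ and then on $[0,t/2]$:
$$\|g(t)\|_{>R}\le CR^{-p}e(t/2)+\|g(t/2)\|_{>R+t/2}\le CR^{-p}e(t/2)+Ct^{-p}.\tag{11}$$

The average $h=\chi_L*g(t)$ has integral zero, and it lies in $\mathcal D(T)$ because $T$ is closed. Integration by parts gives
$$Th=\int_0^\infty\chi_L(t-r)\,g'(r)\,dr=L^{-1}(\chi')_L*g(t)-\chi_L(t)f .$$
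Hence, by (8),
$$\|Th\|\le CL^{-1}e(t/2)+C_Lt^{-p-1}.\tag{12}$$

Lemma 5 applied to $h$ gives
$$e(t)\le C\big(R\|Th\|+\|g(t)\|_{>R}+\|g(t)-h\|\big).\tag{13}$$
Inserting (12), (11) and Lemma 4, we obtain
$$e(t)\le C\Big(\frac RL+R^{-p}\Big)e(t/2)+C_{R,L}\,t^{-p},$$
where $C$ does not depend on $R$ or $L$.

Take $L=R^2$, and fix $R$ so large that the coefficient of $e(t/2)$ is at most $2^{-p-1}$. Then $y(t)=t^pe(t)$ satisfies
$$y(t)\le\tfrac12\,y(t/2)+C\quad(t\ge1),\qquad y(t)\le1\quad(0\le t\le1).$$
Therefore $y\le\max(1,2C)$. Together with $e\le1$, this proves Theorem 2, and hence Theorem 1. ∎

## 4. Complements

Nothing in this section is needed for the main theorem.

**(a) The exponent $k+1$ is optimal for every admissible $H$.** The terms $f_n(t)$ with $n\ge1$ vanish on $\{s+t<\tau\}$, so $\|U(t)f\|\ge\|f\|_{>t}$.

Since $0\in V$ and $m(\{0\})=0$, the shell $\{2^{-j-1}<|v|\le2^{-j}\}$ carries a density $\psi_j$ for all $j$ in an infinite set $J$ of positive integers. Take $0\ne b\in C_c^1(\Omega)$ with $\int b=0$, and put
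$$f(x,v)=b(x)\sum_{j\in J}j^{-2}2^{-j(k+1)}\psi_j(v).$$
Then $f\in\mathcal D(T)\cap X_{k+1}$ and $\varrho_f=0$. Let $0<\delta<\operatorname{dist}(\operatorname{supp}b,\partial\Omega)$ and $t_j=\delta2^j$. For $j\in J$ we get $\|U(t_j)f\|\ge c\,j^{-2}t_j^{-k-1}$ with $c>0$. So no rate $t^{-q}$ with $q>k+1$ holds.

**(b) Convergence for all data.** The qualitative theorem of [LM1] (Theorem 1.8 there) states that $U(t)f\to\varrho_f\Psi$ for every $f\in X$, under (H1)–(H4) alone. It follows from the same estimates.

The functions $f\in\mathcal D(T)$ with $|f|\le A\Psi$ for some $A$ are dense in $X$: truncate, then apply $\lambda(\lambda-T)^{-1}$ with $\lambda$ large. So take such an $f$, with $\varrho_f=0$ and $\|f\|+\|Tf\|\le1$. The proofs of (9), (12) and (13) used neither (2) nor any tail bound on $f$.

By (H1), $\theta(r)\to0$. In (9), let $t\to\infty$, then $N\to\infty$, then $\varepsilon\to0$. This shows $\|g(t)-\chi_L*g(t)\|\to0$. Since $|g(t)|\le A\Psi$, (12) and (13) give
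$$\limsup_{t\to\infty}e(t)\le C\big(R/L+A\|\Psi\|_{>R}\big).$$
Now let $L\to\infty$ and then $R\to\infty$.

**(c) Removing the domain condition.** Suppose, as in [LM2], that $\int\|K_{i\eta}^j\|\,d\eta<\infty$ for some $j$. Then Theorems 1 and 2 hold without the condition $f\in\mathcal D(T)$ and without the term $\|Tf\|$.

Indeed, for $n>j$, Fourier inversion in Lemma 4 now gives $\|\kappa*f_n(t)\|\le C_L\gamma^n$ uniformly in $\varepsilon$. Take $N\ge j$ and let $\varepsilon\to0$. The first term in that proof tends to zero by continuity of $g$. The identity $Th=L^{-1}(\chi')_L*g(t)-\chi_L(t)f$ extends to all $f\in X$ because $T$ is closed. The rest of the proof is unchanged.

For $1\le N_H<\infty$, this gives $O(t^{-N_H})$ for all $f\in X_{N_H}$, whereas [LM2] gives $o(t^{-N_H})$ for $f\in X_{N_H+1}$.

**(d) Maxwellian walls.** Suppose $m$ is Lebesgue measure and $H$ acts at each boundary point by a uniformly bounded kernel in velocity, as for a Maxwellian wall with temperature bounded below. Then
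$$\theta(r)\le C\int_{|v|<D/r}|v|\,dv\le Cr^{-d-1},$$
and $\|f\|_{>r}=O(r^{-d})$ for bounded $f$. Under (H1)–(H4), Theorem 2 therefore gives the rate $t^{-d}$, with no logarithm, for every bounded $f\in\mathcal D(T)$.

## References

[ABL] L. Arlotti, J. Banasiak, B. Lods, *A new approach to transport equations associated to a regular field: trace results and well-posedness*, Mediterr. J. Math. 6 (2009), 367–402.

[AG] K. Aoki, F. Golse, *On the speed of approach to equilibrium for a collisionless gas*, Kinet. Relat. Models 4 (2011), 87–107.

[Ar] L. Arlotti, *Explicit transport semigroup associated to abstract boundary conditions*, Discrete Contin. Dyn. Syst., Suppl. (2011), 102–111.

[Be] A. Bernou, *A semigroup approach to the convergence rate of a collisionless gas*, arXiv:1911.03228.

[BF] A. Bernou, N. Fournier, *A coupling approach for the convergence to equilibrium for a collisionless gas*, arXiv:1910.02739.

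[CS] R. Chill, D. Seifert, *Quantified versions of Ingham's theorem*, Bull. Lond. Math. Soc. 48 (2016), 519–532.

[DS] N. Dunford, J. T. Schwartz, *Linear Operators, Part I*, Interscience, 1958.

[HP] C. R. Heathcote, J. W. Pitman, *An inequality for characteristic functions*, Bull. Austral. Math. Soc. 6 (1972), 1–9.

[JK] J. Jin, C. Kim, *Damping of kinetic transport equation with diffuse boundary condition*, arXiv:2011.11582.

[KLT] H.-W. Kuo, T.-P. Liu, L.-C. Tsai, *Free molecular flow with boundary effect*, Comm. Math. Phys. 318 (2013), 375–409.

[LM1] B. Lods, M. Mokhtar-Kharroubi, *Quantitative tauberian approach to collisionless transport equations with diffuse boundary operators*, arXiv:2005.12583.

[LM2] B. Lods, M. Mokhtar-Kharroubi, *Convergence rate to equilibrium for collisionless transport equations with diffuse boundary operators: a new tauberian approach*, arXiv:2104.06674.

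[LMR] B. Lods, M. Mokhtar-Kharroubi, R. Rudnicki, *Invariant density and time asymptotics for collisionless kinetic equations with partly diffuse boundary operators*, Ann. Inst. H. Poincaré Anal. Non Linéaire 37 (2020), 877–923.

[RW] M. Röckner, F.-Y. Wang, *Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups*, J. Funct. Anal. 185 (2001), 564–603.
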